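# Conductance quantization in a smooth point contact without the adiabatic approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantized conductance of an atomic point contact is usually derived by letting each transverse mode move in its own one-dimensional potential. This approximation fails where the contact opens into the reservoirs. We prove quantization without it, for non-interacting fermions in a mirror-symmetric contact whose potential decreases away from the waist. For a broad class of analytic profiles, the transmission eigenvalues differ from 0 or 1 by an amount exponentially small in the length of the contact. The bounds are independent of the size of the reservoirs and allow arbitrary mode mixing in the mouths. For long contacts they have the one-dimensional WKB exponents, which cannot be improved in general. For contacts made of Gaussian beams we obtain a stretched-exponential bound.

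## 1. Introduction

A narrow ballistic channel between two reservoirs has a conductance close to an integer multiple of $1/h$ per spin state. First seen with electrons [1], this effect has been observed with neutral fermions [2], and it is a central result of the two-terminal approach to cold atoms reviewed by Krinner, Esslinger and Brantut [3].

The Landauer formula gives the zero-temperature conductance as $g/h$, where $g=\sum_nT_n$ and $T_1\ge T_2\ge\dots$ are the transmission eigenvalues. It does not explain why each $T_n$ should be close to 0 or 1. In [2,3] this follows from the adiabatic approximation, in which the transverse modes are uncoupled. Near the reservoirs, however, the transverse levels crowd together and many of them cross the Fermi energy, so the modes mix. Here we bound the effect of this mixing on the $T_n$ in the full Schrödinger problem.

The rest of this section recalls earlier work. Section 2 defines the contact and states the results. Section 3 describes the waves leaving the contact, and section 4 compares them with trial waves confined to the neck. Sections 5, 6 and 7 treat contacts of any length, long contacts and Gaussian beams. The last section discusses what remains open.

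### 1.1 Earlier approaches

*Adiabatic and separable models.* Glazman et al. [4] derived quantization for a smooth constriction with uncoupled modes. Büttiker [5] solved the separable quadratic saddle, where the deviations are exponentially small. Global adiabaticity requires the slope of the walls to be below the inverse of the local number of modes [6], which is very restrictive for wide reservoirs.

*Corrections to adiabaticity.* Yacoby and Imry [7] estimated the corrections perturbatively and argued that adiabaticity is only needed near the waist. In the accepted picture, mixing in the mouths is harmless provided that it does not couple transmitted and reflected waves [8]. This is the closest physical antecedent of our work, which turns the picture into a theorem.

*Multichannel semiclassics.* Martin and Nenciu [9] and Joye [10] proved exponential estimates by deforming the coordinate into the complex plane. They consider a fixed number of separated levels, all lying below the total energy. This excludes the closed modes and turning points of a point contact.

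*Repulsive waveguides.* Momentum identities of Rellich–Morawetz type give resolvent estimates for repulsive and star-shaped waveguides [11,12]. We use such an identity in section 3.2. We also borrow logarithmic convexity [13], and a sign condition in a complex strip modelled on Kato's condition for positive commutators [14]. To our knowledge, no earlier work gives exponential bounds on the $T_n$ of a non-separable contact uniformly in the reservoirs.

## 2. Two-terminal configuration

### 2.1 Reservoirs and contact

We set $\hbar=2m=1$ and call $y$ the transport direction. The Hamiltonian is

$$H=-\partial_y^2+V(y),\qquad V(y)=K+W(y).$$

The operator $K\ge0$ is the transverse Hamiltonian of the reservoirs. It is real and has discrete spectrum, as for a box or a harmonic trap of any width. The bounded real symmetric operator $W(y)$ is the potential forming the contact. It is even and continuously differentiable in $y$, and $\|W\|+\|W'\|=O(y^{-2})$. The energy $E=k^2>0$ is not an eigenvalue of $K$. We set $T_n=0$ when $n$ exceeds the number of open reservoir channels.

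### 2.2 Shape of the contact

We use two conditions, understood as operator inequalities.

**(M)** $W'(y)\le0$ for $y\ge0$.

**(A)** $W$ is holomorphic near the strip $|\operatorname{Im}z|\le s$, tends to zero uniformly in it as $\operatorname{Re}z\to\infty$, and

$$\operatorname{Im}W(y+i\tau)\le0\qquad(y\ge0,\ 0\le\tau\le s).$$

Condition (A) implies (M), by letting $\tau\to0$. Since $W$ is even, $V(i\tau)$ is real symmetric. By the Cauchy–Riemann equations, (A) also makes $V(i\tau)$ non-decreasing on $[0,s]$. For real or imaginary $z$, we write $\epsilon_1(z)\le\epsilon_2(z)\le\dots$ for the eigenvalues of $V(z)$.

Condition (A) holds, for a suitable $s$, for every finite sum of repulsive transverse patterns with $\operatorname{sech}^2$ or Lorentzian envelopes. It also holds for any compactly supported monotone contact after smoothing along $y$ with a $\operatorname{sech}^2$ kernel, however narrow (see the Appendix). The operators $V(y)$ at different points need not commute.

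### 2.3 Bounds on the transmission

**Result 1 (contacts of any length).** *Assume (M).*

*(a) If $\kappa^2=\epsilon_n(b)-E>0$ for some $b>0$, then*

$$T_n\le\frac4{X_c^2},\qquad X_c=\frac{k\kappa\sinh(2\kappa b)}{6(k^2+\kappa^2)(1+kb)^3}.\tag{1}$$

*(b) Assume also that (A) holds, that $q^2=E-\epsilon_N(is)>0$, and that (a) applies to $n=N+1$ with $X_c\ge4$. Then*

$$1-T_N\le\frac{16}{X_o^2}\Big(1+\frac5{\kappa s}\Big)^2,\qquad X_o=\frac{q\sinh(2qs)}{540\,k^2s}.\tag{2}$$

**Result 2 (long contacts).** *Replace $V(y)$ by $V(y/L)$, with $\epsilon_n$, $b$ and $s$ referring to the unscaled profile. Assume (M) and $\epsilon_N(0)<E<\epsilon_{N+1}(b)$. For $L\ge L_0$,*

$$T_{N+1}\le CL^6e^{-4LS_c},\qquad S_c=\int_0^b\sqrt{\epsilon_{N+1}(y)-E}\;dy.\tag{3}$$

*If in addition (A) holds and $\epsilon_N(is)<E$, then*

$$1-T_N\le CL^2e^{-4LS_o},\qquad S_o=\int_0^s\sqrt{E-\epsilon_N(i\tau)}\;d\tau.\tag{4}$$

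*The constants $C$ and $L_0$ depend only on $k$, $b$, $s$, the margins in the inequalities on $E$, and the maximum of $\|W'\|$ on the segments $[0,b]$ and $[0,is]$.*

**Result 3 (Gaussian beams).** *Let $W(y)=\sum_jW_j\exp(-y^2/w_j^2L^2)$ be a finite sum with $W_j\ge0$, and let $\epsilon_N(0)<E<\epsilon_{N+1}(0)$. Then (3) holds, and $1-T_N\le\exp(-cL^{2/3})$ for some $c>0$ and all large $L$.*

Three remarks are in order. First, the reservoirs enter (1)–(4) only through $k$ and the levels in the neck. No condition is placed on level spacings or crossings in the mouths.

Second, the conductance obeys

$$|g-N|\le N(1-T_N)+\sum_{n>N}T_n.\tag{5}$$

Result 1 therefore bounds the deviation from the plateau explicitly, term by term.

Third, $S_c$ and $S_o$ are the WKB actions for tunnelling and for over-barrier reflection in the adiabatic model. Mode mixing and the opening into the reservoirs thus cannot degrade the exponential accuracy which that model predicts.

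## 3. Outgoing waves

In sections 3–7 we project $V$ onto the lowest $d$ eigenstates of $K$, so that $V(y)$ is a real symmetric matrix. This preserves (M), (A) and $V\ge0$. All estimates are independent of $d$, and the limit $d\to\infty$ is taken in the Appendix. For a matrix $A$ we write $A[u]=\langle u,Au\rangle$.

### 3.1 Asymptotic form

Let $f_n$ be the real orthonormal eigenvectors of $K$, with wave numbers $k_n\le k$ in the open channels. By Levinson's theorem [15], the equation $\psi''=(V-E)\psi$ has a $d$-dimensional space of *outgoing* solutions

$$\psi(y)=\sum_{n\ \rm open}\beta_nk_n^{-1/2}f_ne^{ik_ny}+o(1),\qquad y\to+\infty,\tag{6}$$

with the corresponding form for $\psi'$. All amplitudes $\beta_n$ occur. The current $J=\operatorname{Im}\langle\psi,\psi'\rangle=\sum|\beta_n|^2$ is independent of $y$. The bilinear Wronskian $\psi_1^T\psi_2'-\psi_1'^T\psi_2$ of two outgoing solutions is constant, and (6) shows that it vanishes.

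### 3.2 Momentum flux

The walls push the atoms away from the waist. Accordingly, the momentum flux

$$\mathcal F=\|\psi'\|^2+(E-V)[\psi]$$

obeys $\mathcal F'=-V'[\psi]\ge0$ for $y\ge0$. For an outgoing wave this gives

$$\mathcal F(y)\le\mathcal F(\infty)=2\sum k_n|\beta_n|^2\le2kJ.\tag{7}$$

If $\psi(y)=0$, then $J=0$ and (7) forces $\psi'(y)=0$. An outgoing wave is therefore determined by its value at any $y\ge0$, and we can define a matrix $\Lambda(y)$ by $\psi'=\Lambda\psi$. It is symmetric because the Wronskian vanishes. We write $\Lambda=A+iB$ with $A,B$ real, so that $J=B[\psi]$ and $B\ge0$.

**Lemma 1.** *Under (M), for every vector $v$, every outgoing $\psi$ and $0\le y\le y'$,*

$$\|(\Lambda(y)-ik)v\|^2\le V(y)[v],\tag{8}$$

$$\|\psi(y')\|\le\big(1+\sqrt2\,k(y'-y)\big)\|\psi(y)\|.\tag{9}$$

*Moreover, $\Lambda(0)$ is invertible.*

*Proof.* Inequality (8) is a rearrangement of (7).

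Next take $\psi(y)=v$ real. The solution $\operatorname{Im}\psi$ has Cauchy data $(0,Bv)$ at $y$, and its momentum flux at infinity is $\sum k_n|\beta_n|^2\le kJ$. Monotonicity gives $\|Bv\|^2\le kB[v]$, that is, $B\le k$.

For any outgoing wave, $\rho=\|\psi\|$ satisfies

$$\tfrac12(\rho^2)''=2\|\psi'\|^2-\mathcal F,\qquad\text{hence}\qquad\rho\rho''\ge\rho'^2-2kJ.$$

If $\rho'>\sqrt{2kJ}$ at some point, then $\rho'$ keeps increasing and $\rho$ is unbounded, contrary to (6). Thus $\rho'\le\sqrt{2kJ}\le\sqrt2\,k\|\psi(y)\|$, which proves (9).

Finally, if $\psi'(0)=0$, then $J=0$. The function $\rho^2$ is convex, has zero initial slope and tends to zero, so $\psi=0$. ∎

### 3.3 Continuation to the imaginary axis

A forward wave $e^{ipy}$ decays along the positive imaginary axis, whereas a backward wave grows. The next lemma therefore expresses the near absence of backscattering, without reference to any mode basis.

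**Lemma 2.** *Under (A), $\|\psi(i\tau)\|$ is non-increasing on $[0,s]$ for every outgoing $\psi$.*

*Proof.* Solutions extend holomorphically to the strip. Let $J(y,\tau)=\operatorname{Im}\langle\psi,\psi'\rangle$ at the point $y+i\tau$. Then $\partial_yJ=(\operatorname{Im}V)[\psi]\le0$ for $y\ge0$.

Since $W\to0$ uniformly in the strip, (6) continues to hold there. Hence $J(\infty,\tau)=\sum|\beta_n|^2e^{-2k_n\tau}\ge0$, and so $J(0,\tau)\ge0$. The claim follows from $\partial_\tau\|\psi(i\tau)\|^2=-2J(0,\tau)$. ∎

An outgoing wave vanishing at $i\tau$, with $\tau<s$, thus vanishes identically. The symmetric matrix $\Lambda(i\tau)$ is therefore also defined for $0\le\tau<s$.

### 3.4 Transmission through the contact

From now on, $\Lambda$, $A$ and $B$ without an argument are taken at the waist. Let $\Psi(y)$ be the outgoing matrix solution with $\Psi(0)=1$. The amplitudes of $\Psi u$ in (6) are $\Gamma u$, where $\Gamma^\dagger\Gamma=B$.

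By mirror symmetry, a wave incident from the left equals $\overline\Psi(-y)v+\Psi(-y)w$ for $y<0$ and $\Psi(y)u$ for $y>0$. Matching at $y=0$ gives $u=i\Lambda^{-1}Bv$. The incident amplitudes are $\overline\Gamma v$, so the transmission matrix is $i\Gamma\Lambda^{-1}\Gamma^T$. The $T_n$ are thus the squared singular values of $B^{1/2}\Lambda^{-1}B^{1/2}$.

**Lemma 3.** *Suppose that $-A[c]>\alpha B[c]$, with $\alpha>0$, for all non-zero $c$ in a real subspace $\mathcal C$ of codimension $n-1$.*

*(i) Then $T_n\le\alpha^{-2}$.*

*(ii) Suppose further that $n=N+1$, that $\alpha\ge2$, and that $-A[c]\ge\gamma\|c\|^2$ on $\mathcal C$ with $\gamma>0$. Suppose also that on a real subspace $\mathcal U$ of dimension $N$,*

$$|A[u]|+2\|Au\|^2/\gamma\le\delta B[u],\qquad\delta\le\tfrac12.$$

*Then $1-T_N\le4\delta^2$.*

*Proof.* The hypotheses survive adding a small positive constant to $B$, and the singular values are continuous. We may therefore assume $B>0$. The $T_j$ are then the numbers $(1+a_j^2)^{-1}$, where the $a_j$ are the eigenvalues of $B^{-1/2}AB^{-1/2}$. By the min–max principle, at most $n-1$ of the $a_j$ exceed $-\alpha$. This proves (i).

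In (ii), the hypotheses imply $\mathcal U\cap\mathcal C=\{0\}$, so every real vector can be written $x=u+c$. We have

$$2|\langle Au,c\rangle|\le2\|Au\|^2/\gamma-\tfrac12A[c],\qquad B[u]\le2B[x]+2B[c].$$

It follows that

$$A[x]\le\delta B[u]-\tfrac\alpha2B[c]\le2\delta B[x].$$

All the $a_j$ are thus at most $2\delta$. Since $A\ge-\delta B$ on $\mathcal U$, at least $N$ of them are at least $-\delta$. Hence $T_N\ge(1+4\delta^2)^{-1}$. ∎

## 4. Trial waves in the neck

Tunnelling and reflection can be treated together. Let the coordinate $x\in[0,x_*]$ stand either for $y\in[0,b]$ or for $\tau\in[0,s]$. Along either segment, solutions obey $\phi''=D\phi$, and outgoing solutions obey $\phi'=\mathcal L\phi$, with the following matrices.

| Segment | $D$ | $\mathcal L$ | $D$ is positive on |
|---|---|---|---|
| real | $V(y)-E$ | $\Lambda(y)$ | closed modes |
| imaginary | $E-V(i\tau)$ | $i\Lambda(i\tau)$ | open modes |

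In both cases $D$ is real symmetric and non-increasing in $x$. Take a real vector $\xi$ with $D(x_*)[\xi]=\lambda^2\|\xi\|^2$ and $\lambda>0$. The *trial wave* $\chi$ is the real solution with $\chi(x_*)=\xi$ and $\chi'(x_*)=0$. We set

$$u=\chi(0),\qquad M=-\langle\chi(0),\chi'(0)\rangle.$$

### 4.1 Growth towards the waist

Let a dot denote the derivative with respect to $t=x_*-x$, and put $m=\langle\chi,\dot\chi\rangle$. The quantity $D[\chi]-\|\dot\chi\|^2$ has derivative $\dot D[\chi]\ge0$. Therefore

$$D[\chi]\ge\|\dot\chi\|^2+\lambda^2\|\xi\|^2,\qquad\dot m\ge2\|\dot\chi\|^2+\lambda^2\|\xi\|^2.\tag{10}$$

By the Cauchy–Schwarz inequality, $w=\ln(\|\chi\|/\|\xi\|)$ then obeys $\ddot w\ge\lambda^2e^{-2w}$, with $w=\dot w=0$ at $t=0$. Multiplying by $\dot w\ge0$ and integrating gives $\dot w^2\ge\lambda^2(1-e^{-2w})$. Hence

$$\|\chi\|\ge\|\xi\|\cosh\lambda t,\qquad m\ge\lambda\tanh(\lambda t)\,\|\chi\|^2.\tag{11}$$

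In particular, the map $\xi\mapsto u$ is injective on any subspace where $D(x_*)>0$, and

$$M\ge\lambda\tanh(\lambda x_*)\|u\|^2,\qquad M\ge\tfrac12\lambda\sinh(2\lambda x_*)\|\xi\|^2.\tag{12}$$

### 4.2 Comparison with outgoing waves

The residual $r=\mathcal L\chi-\chi'$ measures how far $\chi$ is from being outgoing. The Riccati equation $\mathcal L'=D-\mathcal L^2$ gives $r'=-\mathcal Lr$. Since $\mathcal L$ is symmetric, this has two consequences.

First, for any outgoing solution $\phi$,

$$r^T\phi=\chi^T\phi'-\chi'^T\phi\quad\text{is constant}.\tag{13}$$

A bound on the growth of outgoing waves is thus a bound on $r$.

Second, $(\chi^Tr)'=-r^Tr$. Integrating up to any point $x_1$ at which $\mathcal L$ is defined,

$$u^T\mathcal L(0)u+M=\chi(x_1)^Tr(x_1)+\int_0^{x_1}r^Tr\,dx.\tag{14}$$

We shall see that the right-hand side is at most a polynomial factor times $\|\xi\|^2$, while $M$ is exponentially larger.

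## 5. Contacts of any length

### 5.1 Closed modes

On the real segment, take $\xi$ in the span of the eigenvectors of $V(b)$ with index at least $n$. Then $\lambda\ge\kappa$, and the vectors $u$ form a subspace $\mathcal C$ of codimension $n-1$.

Put $p^2=k^2+\lambda^2$, so that $V(b)[\xi]=p^2\|\xi\|^2$. By (8), $\|r(b)\|=\|\Lambda(b)\xi\|\le2p\|\xi\|$. By (9) and (13),

$$\|r(y)\|\le\big(1+\sqrt2\,k(b-y)\big)\|r(b)\|.$$

Equation (14) with $x_1=b$ now gives

$$
\begin{aligned}
\big|A[u]+M+iB[u]\big|&\le\Big[2p+4p^2\big(b+\sqrt2\,kb^2+\tfrac23k^2b^3\big)\Big]\|\xi\|^2\\
&\le\frac{3p^2}{k}(1+kb)^3\|\xi\|^2.
\end{aligned}\tag{15}
$$

The function $\lambda\sinh(2\lambda b)/(k^2+\lambda^2)$ increases with $\lambda$. By (12), the last expression in (15) is therefore at most $M/X_c$. If $X_c>2$, we obtain on $\mathcal C\setminus\{0\}$

$$-A[u]>\frac M2\ge\frac{X_c}2B[u].\tag{16}$$

Lemma 3(i) with $\alpha=X_c/2$ proves (1). For $X_c\le2$ the bound is trivial.

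### 5.2 Open modes

We may assume $ks\ge1$, since otherwise $X_o<1$ and (2) is trivial. On the imaginary segment, take $\xi$ in the span of the lowest $N$ eigenvectors of $V(is)$. Then $\lambda\ge q$, and the vectors $u$ form a subspace $\mathcal U$ of dimension $N$.

Here $D\le k^2$, so (10) gives $\|\chi'\|\le k\|\chi\|$. On the interval $[x_1,s]$ with $x_1=s-1/k$, we thus have $\|\chi\|\le e\|\xi\|$. Let $\theta$ be the symmetric triangular function of unit area on this interval, for which $\int|\theta'|=4k$. Averaging (13) with $\theta$ and integrating by parts gives

$$r^T\phi=-\int(\theta'\chi+2\theta\chi')^T\phi\,d\tau.$$

By Lemma 2, $|r^T\phi|\le6ek\|\xi\|\,\|\phi(\tau)\|$ for every $\tau\le x_1$. Since $\phi(\tau)$ is arbitrary, $\|r(\tau)\|\le6ek\|\xi\|$ on $[0,x_1]$.

We have $\mathcal L(0)=-B+iA$ and $\operatorname{Im}r(0)=Au$. Using (14) and $36e^2<270$,

$$\big|M-B[u]+iA[u]\big|\le270\,k^2s\|\xi\|^2,\qquad\|Au\|^2\le270\,k^2\|\xi\|^2.\tag{17}$$

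By (12), the right-hand sides are at most $M/X_o$ and $M/(sX_o)$ respectively. If $X_o\ge2$, then on $\mathcal U$

$$B[u]\ge\frac M2,\qquad|A[u]|\le\frac{2B[u]}{X_o},\qquad\|Au\|^2\le\frac{2B[u]}{sX_o}.\tag{18}$$

The assumption $X_c\ge4$ implies $\sinh(2\kappa b)\ge48$, and hence $\tanh(\kappa b)>4/5$. By (12) and (16), Lemma 3(ii) applies with

$$\alpha=\frac{X_c}2,\qquad\gamma=\frac{2\kappa}5,\qquad\delta=\frac2{X_o}\Big(1+\frac5{\kappa s}\Big),$$

provided that $\delta\le1/2$. Otherwise (2) is trivial. This completes the proof of Result 1.

## 6. Long contacts

The argument of section 5 uses $X_c$ and $X_o$ only as lower bounds on the ratio of $M$ to the errors in (15) and (17), together with $\tanh(\kappa b)>4/5$. Result 2 therefore needs only a better estimate of $M$.

### 6.1 Growth at the WKB rate

**Lemma 4.** *Suppose that the spectrum of $D(t)$ avoids $(-\Delta,\Delta)$, and that $\eta=\max\|\dot D\|/\Delta^{3/2}<1$. Let $\ell(t)^2$ be the smallest positive eigenvalue of $D(t)$, and put $t_0=1/\ell(0)$. If $\xi$ lies in the positive spectral subspace at $t=0$ and $x_*\ge2t_0$, then*

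$$M\ge(1-\eta)\,t_0\lambda^2\|\xi\|^2\exp\Big(2\sqrt{1-\eta}\int_{t_0}^{x_*-t_0}\ell\,dt\Big).\tag{19}$$

*Proof.* Let $P(t)$ project onto the positive spectral subspace, and let $Q=1-P$. The derivative $\dot P$ is off-diagonal. Differentiating $[D,P]=0$ gives

$$P\dot PQ=\int_0^\infty e^{-\sigma D}P\dot DQe^{\sigma D}\,d\sigma,$$

so that $\|\dot P\|\le\|\dot D\|/(2\Delta)$.

Put $Y=(PD)[\chi]$. By (10),

$$Y\ge\|\dot\chi\|^2+\lambda^2\|\xi\|^2+\Delta\|Q\chi\|^2.$$

We also have $Y\ge\ell^2\|P\chi\|^2\ge\Delta\|P\chi\|^2$. Hence $\|\dot\chi\|^2\le Y$ and $\Delta\|\chi\|^2\le2Y$, which give $|\langle\dot P\chi,\dot\chi\rangle|\le\eta Y$.

The function $\mu=\langle P\chi,\dot\chi\rangle$ vanishes at $t=0$ and satisfies

$$\dot\mu\ge\|P\dot\chi\|^2+(1-\eta)Y\ge\max\Big\{(1-\eta)\lambda^2\|\xi\|^2,\ 2\sqrt{1-\eta}\,\ell\mu\Big\}.$$

Use the first bound up to $t_0$ and the second afterwards. This shows that $\mu(x_*-t_0)$ is at least the right-hand side of (19).

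Finally, since $\lambda\ge1/t_0$, (10) and (11) give for $t\ge t_0$

$$m\dot m\ge2t_0^{-1}\tanh(1)\,\|\chi\|^2\|\dot\chi\|^2\ge2t_0^{-1}\tanh(1)\,\mu^2.$$

Integrating over $[x_*-t_0,x_*]$, where $\mu$ is increasing, yields $M\ge\mu(x_*-t_0)$. ∎

We apply the lemma to $V(y/L)$, on segments of length $bL$ and $sL$. Monotonicity of the levels supplies the gap automatically:

- On the real segment, $\epsilon_N\le\epsilon_N(0)<E$ and $\epsilon_{N+1}\ge\epsilon_{N+1}(b)>E$.
- On the imaginary segment, $\epsilon_N\le\epsilon_N(is)<E$ and $\epsilon_{N+1}\ge\epsilon_{N+1}(0)>E$.

Thus $\eta=O(1/L)$, and $\ell$ is bounded above and away from zero. The exponent in (19) equals $2LS_c-O(1)$ on the real segment and $2LS_o-O(1)$ on the imaginary one.

The error in (15) is $O(L^3)\lambda^2\|\xi\|^2$, and the first error in (17) is $O(L)\lambda^2\|\xi\|^2$. In section 5 we may therefore take

$$X_c=cL^{-3}e^{2LS_c},\qquad X_o=cL^{-1}e^{2LS_o}.$$

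This proves Result 2, with the stated dependence of the constants.

### 6.2 Optimality of the exponents

Take $W(y)=V_0\operatorname{sech}^2(y/L)$ times the identity. Each reservoir channel then has the exact transmission [16]

$$T=\frac{\sinh^2(\pi k_nL)}{\sinh^2(\pi k_nL)+\cosh^2\big(\pi\sqrt{V_0L^2-1/4}\big)}.$$

Its distance from 0 or 1 behaves as $\exp(-2\pi L|k_n-\sqrt{V_0}|)$. As $b$ and $s$ approach the turning points, the actions in (3) and (4) tend to $\frac\pi2|k_n-\sqrt{V_0}|$. Neither exponent can therefore be increased within our class.

Near a threshold with $\epsilon_n(y/L)\simeq\epsilon_n(0)-\Omega^2y^2/4$, both exponents reduce at leading order to $2\pi|E-\epsilon_n(0)|/\Omega$. This is the value found for the separable saddle [5].

### 6.3 Finite temperature

Let $f$ be the Fermi function, so that $G=h^{-1}\int g(E)(-f')\,dE$. Assume (A), and that $\operatorname{Tr}f(K)<\infty$. For fixed $K$, (5) and Result 2 show that $g(E)$ tends to the number of waist levels below $E$, for almost every $E$. Moreover, $g(E)$ never exceeds the number of open reservoir channels. Dominated convergence gives

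$$\lim_{L\to\infty}G=\frac1h\sum_nf\big(\epsilon_n(0)\big).\tag{20}$$

This is the thermally broadened staircase of the adiabatic model used in [2,3], here derived from the full Hamiltonian.

## 7. Gaussian beams

A Gaussian envelope satisfies (M), so (3) and section 5.1 apply directly. It violates (A) in its far tail. We repair this with a very small additional potential.

Let $z=x+i\tau$ with $x\ge0$ and $0\le\tau\le\sigma$, where $\sigma$ is small. Then

$$\operatorname{Im}e^{-z^2/w^2}=-e^{(\tau^2-x^2)/w^2}\sin(2x\tau/w^2).$$

This is non-positive for $x\le\pi w^2/(2\sigma)$, and at most $C\tau xe^{-x^2/w^2}$ beyond. On the other hand,

$$-\operatorname{Im}\operatorname{sech}^2z\ge\sin(2\tau)\tanh x\operatorname{sech}^2x,$$

and the right-hand side exceeds $c\tau e^{-2x}$ for $x\ge1$. There is consequently a number $0<\zeta\le e^{-c/\sigma^2}$ such that

$$V^\sharp(y)=V(y)+\zeta\operatorname{sech}^2(y/L)\sum_jW_j$$

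satisfies (A) with $s=\sigma L$.

Both $V$ and $V^\sharp$ obey (M). Integrating the derivative of the Wronskian of their outgoing matrix solutions, and using (9), gives

$$\Lambda-\Lambda^\sharp=\int_0^\infty\Psi^T(V^\sharp-V)\Psi^\sharp\,dy,\qquad\|\Lambda-\Lambda^\sharp\|\le CL^3\zeta.\tag{21}$$

Choose $\sigma=L^{-1/3}$. Then $V^\sharp(is)\to V(0)$ in norm, so $q$ stays bounded away from zero. Both $1/X_o$ for $V^\sharp$ and the right-hand side of (21) are at most $e^{-c'L^{2/3}}$ for large $L$.

On the subspace $\mathcal U$ constructed for $V^\sharp$, (12) and (18) give $B^\sharp[u]\ge c\|u\|^2$. By (21), the inequality on $\mathcal U$ in Lemma 3(ii) therefore also holds for $\Lambda$, with $\delta\le e^{-c''L^{2/3}}$. The subspace $\mathcal C$ is supplied by section 5.1 for $V$ itself, on a segment of length $bL$ with $b$ small and fixed. Lemma 3(ii) now proves Result 3. The limit (20) follows for Gaussian beams as before.

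## 8. Perspectives

For the contacts considered here, the accuracy of the plateau is guaranteed by the transverse levels in the neck alone. The mouths may mix any number of modes, provided that they satisfy (A).

Several limitations remain. The polynomial prefactors have not been optimized, and we make no numerical claim for the contact of [2]. That experiment also has a weak longitudinal trap and an attractive gate. Our model omits the trap, and it covers the gate only when it is uniform, as a shift of the Fermi energy. Mirror symmetry is used throughout. For Gaussian beams, we do not know whether the sharp bound (4) holds.

Interactions lie outside the argument. The results nevertheless bear on the plateaus above $1/h$ reported for attractive gases [3]. By (1), such an excess cannot be produced by single-particle mode mixing in a long monotone contact.

## Appendix

### Removal of the truncation

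Let $\Pi_d$ project onto the lowest $d$ eigenstates of $K$. The eigenvalues of the projected $V(z)$ decrease to $\epsilon_n(z)$ by the Rayleigh–Ritz principle. The convergence is uniform on the two segments, since the eigenvalues are uniformly Lipschitz in $z$. It remains to show that the scattering matrix converges.

Write $W=\omega\widetilde W\omega$, with $\omega=(1+|y|)^{-1}$ and $\widetilde W$ bounded. Define

$$R=\omega\,(-\partial_y^2+K-E-i0)^{-1}\omega.$$

In each transverse mode $R$ is Hilbert–Schmidt, and its norm tends to zero with the mode index. Hence $R$ is compact and $R\Pi_d\to R$ in norm.

Stationary scattering theory [17] gives the scattering matrix as

$$1-2\pi i\,\Phi\widetilde W(1+R\widetilde W)^{-1}\Phi^\dagger,$$

where $\Phi$ is the weighted restriction to the open channels. The inverse exists unless $E$ is an eigenvalue of $H$. No such eigenvalue exists, because the virial theorem and (M) would give

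$$2\|\partial_y\psi\|^2=\langle\psi,yW'\psi\rangle\le0.$$

Once $\Pi_d$ contains all the open channels, truncation simply replaces $R$ by $R\Pi_d$ in the scattering matrix. The $T_n$ therefore converge, and all the bounds pass to the limit.

### Profiles satisfying (A)

Condition (A) is preserved by sums, and by multiplying a scalar envelope by a positive operator. Let $z=x+i\tau$ with $x,\tau\ge0$.

For $\tau<1$ we have $\operatorname{Im}(1+z^2)^{-1}\le0$. For $\tau<\pi/2$, the function $\operatorname{sech}^2z=2/(1+\cosh2z)$ has non-positive imaginary part, because $\operatorname{Im}\cosh2z=\sinh2x\sin2\tau\ge0$.

Finally, an even, compactly supported monotone profile is a superposition of indicator functions of intervals $[-a,a]$, with positive operator weights. Convolution with $\frac12\operatorname{sech}^2$ turns each indicator into

$$\tfrac12\big[\tanh(z+a)-\tanh(z-a)\big].$$

For $\tau<\pi/2$ its imaginary part is non-positive, because

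$$\operatorname{Im}\tanh(x+i\tau)=\frac{\sin2\tau}{\cosh2x+\cos2\tau}$$

decreases with $|x|$. Other widths follow by rescaling.
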